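\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title[The generalized drainage network]{A short proof of convergence to the Brownian Web for the generalized drainage network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized drainage network is a system of coalescing random walks whose paths have unbounded jumps, may cross, and are dependent before they meet. We give a short self-contained proof of the theorem of Coletti and Valle that its diffusive scaling limit is the Brownian Web. Their finite range hypothesis is not needed.
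\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Declare the sites of $\Z^2$ open or closed independently, and start a walk from every site. At each step a walk draws a rank $k$ from a law $q$ and moves to the $k$-th nearest open site of the next row. Walks that land on the same site stay together. This paper gives a direct proof that the family of all these walks, diffusively rescaled, converges to the Brownian Web (BW).

The BW goes back to Arratia \cite{a} and T\'oth, Werner \cite{tw}. Fontes, Isopi, Newman, Ravishankar \cite{finr} realized it as a random compact set of paths and gave convergence criteria. Newman, Ravishankar, Sun \cite{nrs} treated walks that may cross but are independent until they meet, under a fifth moment. Belhaouari, Mountford, Sun, Valle \cite{bmsv} lowered this to a moment of any order greater than three.

When $q(1)=1$ our system is the drainage network of Gangopadhyay, Roy, Sarkar \cite{grs}. Its paths do not cross, and its convergence was proved by Coletti, Dias, Fontes \cite{cdf}. Coletti and Valle \cite{cv} introduced the general model and proved convergence when $q$ has finite range. They bound the coalescing time by a Skorokhod embedding and an analysis of the successive crossings of two walks. They obtain the limit of finitely many walks by resampling the environment, and then adapt the arguments of \cite{nrs} to check three further conditions, T, $B_1'$ and E.

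The proof below needs no embedding, no analysis of crossings, no resampling and none of these three conditions. It rests on two observations. First, if $Y$ is the distance between two walks, then $Y+\sqrt Y+K\mathbf 1_{\{Y>0\}}$ is a supermartingale for a suitable constant $K$. This yields the coalescing time estimate, the density of the walks, and the limit of finitely many walks. Second, a fourth moment computation shows that all paths move little in a short time. Together these imply that the network is close in Hausdorff distance to finitely many of its paths, and the theorem follows from the definition of the BW.

Several ideas are borrowed. The closest precedent for the supermartingale is in Birkner, Gantert, Steiber \cite{bgs}, who use a function that is superharmonic outside a finite set and then decompose into excursions. Our term $K\mathbf 1_{\{Y>0\}}$ makes the excursions unnecessary. Coalescing times were estimated through Laplace transforms by Coupier, Saha, Sarkar, Tran \cite{csst}. The density bound, and the idea of restarting the system once it has thinned out, come from \cite{nrs}; see also \cite{bega}, where a weaker topology is used. Coalescing Brownian motions are identified as in Norris, Turner \cite[Section 2]{nt}, with our supermartingale replacing their order preservation. The fourth moment computation is a compact form of the multiscale argument of \cite{bmsv}, see also \cite{ssy}. We prove what we need in each case. Apart from textbook probability, the only result we quote is the following characterization of the BW.

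\medskip

A path $\pi$ consists of a starting time $s_\pi\in[-\infty,\infty]$ and a continuous function $\pi:[s_\pi,\infty)\cap\R\to[-\infty,\infty]$. Put
$$
\hat\pi(t)=\frac{\tanh\pi(t\vee s_\pi)}{1+|t\vee s_\pi|},\qquad
d(\pi_1,\pi_2)=|\tanh s_{\pi_1}-\tanh s_{\pi_2}|\vee\sup_{t\in\R}|\hat\pi_1(t)-\hat\pi_2(t)|,
$$
with $\hat\pi=0$ if $s_\pi=\infty$, and let $(\Pi,d)$ be the space of paths. Thus $\pi_n\to\pi$ means that $s_{\pi_n}\to s_\pi$ and, unless $s_\pi=\infty$, that $\tanh\pi_n(\cdot\vee s_{\pi_n})\to\tanh\pi(\cdot\vee s_\pi)$ locally uniformly. This is the topology of \cite{cv,sss}, where the weight is written slightly differently. Let $\HH$ be the space of compact subsets of $\Pi$, with the Hausdorff metric $d_\HH$. Its topology depends only on that of $\Pi$.

Coalescing Brownian motions from $z_1,\dots,z_m\in\R^2$ are built from independent standard Brownian motions started at these space-time points. The $j$-th path follows the $j$-th motion until it meets one of the first $j-1$ paths, and follows that path afterwards. By \cite[Theorem 2.1]{finr}, see also \cite[Section 2]{sss}, there is a random element $\W$ of $\HH$, the BW, whose law is determined by these properties:
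\begin{enumerate}
\item[(a)] For each $z\in\R^2$, a.s.\ exactly one path $\pi_z\in\W$ starts at $z$.
\item[(b)] For all $z_1,\dots,z_m$, the paths $\pi_{z_1},\dots,\pi_{z_m}$ are coalescing Brownian motions.
\item[(c)] For each countable dense $D\subset\R^2$, a.s.\ $\W$ is the closure of $\{\pi_z:z\in D\}$.
\end{enumerate}

\medskip

Section \ref{sec:model} defines the model, states the theorem and collects the properties of a single step. Section \ref{sec:conv} reduces the theorem to two conditions. We estimate coalescing times in subsection \ref{sub:coal} and verify the conditions in subsections \ref{sub:I} and \ref{sub:F}. Subsection \ref{sub:sharp}, which the proof does not use, determines exactly which laws $q$ give convergence.

\section{The generalized drainage network model}
\label{sec:model}

Fix $p\in(0,1)$ and a probability function $q$ on $\{1,2,\dots\}$. The following variables, indexed by $(x,n)\in\Z^2$, are all independent:
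\begin{itemize}
\item $\omega(x,n)$ is Bernoulli with parameter $p$, and the site is open if $\omega(x,n)=1$;
\item $\theta(x,n)$ is Bernoulli with parameter $1/2$;
\item $\zeta(x,n)$ has law $q$.
\end{itemize}
Let $R\ge0$ be the least integer such that $[x-R,x+R]\times\{n+1\}$ contains at least $\zeta(x,n)$ open sites. A walk at $(x,n)$ jumps to whichever of the sites $(x\pm R,n+1)$ is open, and $\theta(x,n)$ decides if both are. Call this displacement $\xi(x,n)$, and write $\xi_y=\xi(y,0)$ and $\sigma^2=\E\xi_0^2$. The rows $\xi(\cdot,n)$, $n\in\Z$, are iid, and each is stationary in space.

The walk from $(x,n)$ is defined by
$$
X^{x,n}_n=x,\qquad X^{x,n}_{k+1}=X^{x,n}_k+\xi(X^{x,n}_k,k)\quad(k\ge n),
$$
and by linear interpolation between integer times. Its steps are iid copies of $\xi_0$. For $\delta\in(0,1]$, the \emph{lattice path} from $(x,n)$ is
$$
\pi[x,n](t)=\delta\sigma^{-1}X^{x,n}_{t/\delta^2},\qquad t\ge\delta^2n .
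$$
The rescaled network $\X_\delta$ is the closure in $\Pi$ of the set of all lattice paths.

\begin{theorem}
\label{thm}
If $\sum_k k^4q(k)<\infty$, and in particular if $q$ has finite range, then $\X_\delta$ converges in distribution to $\W$ in $\HH$ as $\delta\to0$.
\end{theorem}

\begin{remark}
The finite range case is the main theorem of \cite{cv}. The arXiv version of that paper conjectures that a fifth moment suffices, which Theorem \ref{thm} confirms.
\end{remark}

We assume the fourth moment until subsection \ref{sub:sharp}. The letter $C$ denotes constants that depend only on $p$ and $q$, unless we say otherwise.

\begin{proposition}
\label{prop:step}
\begin{enumerate}
\item[(i)] $\xi_0$ is symmetric, $\E\xi_0^4<\infty$ and $\sigma>0$.
\item[(ii)] If $f(\xi_0),g(\xi_0)\in L^2$, then $\E[f(\xi_0)g(\xi_y)]\to\E f(\xi_0)\,\E g(\xi_0)$ as $|y|\to\infty$.
\item[(iii)] $\PP(\xi_0=y+\xi_y)>0$ for every $y\ge1$.
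\item[(iv)] $\X_\delta$ is a.s.\ compact.
\end{enumerate}
\end{proposition}

\begin{proof}
Symmetry follows by reflection. Let $G_1,G_1+G_2,\dots$ be the positive positions of the open sites in row $1$, so that the $G_i$ are iid geometric. With $\zeta=\zeta(0,0)$ we have $|\xi_0|\le G_1+\dots+G_\zeta$, and hence $\E\xi_0^4\le\E\zeta^4\,\E G_1^4$. Item (ii) is the mixing property of the shift on an iid sequence.

For (iii), take $k$ with $q(k)>0$ and put $b=y+k-1$. With positive probability $\zeta(0,0)=\zeta(y,0)=k$ and the open sites of $[-b,b]\times\{1\}$ are exactly those at $y,\dots,b$. Then both walks jump to $b$. This also shows that $\sigma>0$.

By Borel--Cantelli, each row has only finitely many $x$ with $|\xi(x,n)|>|x|/2$. Along any other step, $\tanh(\delta X_s/\sigma)$ has slope at most $\sup_{v\ge0}v\cosh^{-2}v\le1$. So the functions $\tanh\pi$, for lattice paths $\pi$, are equicontinuous on bounded time intervals, and (iv) follows from Arzel\`a--Ascoli.
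\end{proof}

\section{Convergence to the Brownian Web}
\label{sec:conv}

For $z=(x,t)\in\R^2$ put $\pi^\delta_z=\pi[\lfloor\sigma x/\delta\rfloor,\lfloor t/\delta^2\rfloor]$. For a finite $D\subset\R^2$ put $\X_\delta(D)=\{\pi^\delta_z:z\in D\}$ and $\W(D)=\{\pi_z:z\in D\}$. We will verify two conditions.
\begin{itemize}
\item[(I)] For all $z_1,\dots,z_m\in\R^2$, the vector $(\pi^\delta_{z_1},\dots,\pi^\delta_{z_m})$ converges in distribution to coalescing Brownian motions started from these points.
\item[(F)] For every $\eps>0$ there is a finite set $D\subset\Q^2$ such that
$$
\limsup_{\delta\to0}\PP\big(d_\HH(\X_\delta,\X_\delta(D))>\eps\big)\le\eps .
$$
\end{itemize}

These imply Theorem \ref{thm}. Indeed, let $H:\HH\to[0,1]$ be $1$-Lipschitz and take $D$ from (F). Enlarging $D$ preserves (F), since $\X_\delta(D)\subset\X_\delta$. By (c) and the compactness of $\W$, we may therefore assume that $|\E H(\W)-\E H(\W(D))|\le\eps$. By (I) and (b), $\E H(\X_\delta(D))\to\E H(\W(D))$. Hence $\limsup_{\delta\to0}|\E H(\X_\delta)-\E H(\W)|\le3\eps$, and $\eps$ is arbitrary.

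\medskip

We now state the three estimates behind (I) and (F). Let $\mathcal F_n$ be generated by the rows $\xi(\cdot,k)$, $k<n$. The distance between any two walks is a Markov chain $(Y_n)$ on $\{0,1,2,\dots\}$ with respect to this filtration. It jumps from $y$ to $|y+\xi_y-\xi_0|$ in law, and $0$ is absorbing. We write $\PP_y$ for its law when $Y_0=y$.

\begin{proposition}
\label{prop:coal}
There is $K>0$ such that, with $V(y)=y+\sqrt y+K\mathbf 1_{\{y>0\}}$, the process $V(Y_n)$ is a supermartingale. Moreover, for all $y,n\ge0$ and $u>0$,
\begin{equation}
\label{eq:coal}
\PP_y\Big(\sup_kY_k\ge u\Big)\le\frac{Cy}{u},\qquad\PP_y(Y_n>0)\le\frac{Cy}{\sqrt{n+1}} .
\end{equation}
\end{proposition}

For $m\le n$ let $\Xi(m,n)=\{X^{x,m}_n:x\in\Z\}$. Every walk started at or before time $m$ is in this set at time $n$. The set is $\mathcal F_n$-measurable, so it is independent of the walks started at time $n$.

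\begin{lemma}
\label{lem:dens}
$\PP(y\in\Xi(m,n))\le C/\sqrt{n-m+1}$ for all $y\in\Z$ and $m\le n$.
\end{lemma}

\begin{lemma}
\label{lem:mod}
For $T\ge1$ and $0<h\le1$, let $\Lambda(T,h)$ be the supremum of $|\tanh\pi(t)-\tanh\pi(s_\pi)|$ over all lattice paths $\pi$ with $|s_\pi|\le T$ and all $t\in[s_\pi,s_\pi+h]$. Then
$$
\limsup_{\delta\to0}\E\Lambda(T,h)\le C\,T^{1/4}h^{1/8}.
$$
\end{lemma}

\subsection{Estimates on the coalescing times}
\label{sub:coal}

\begin{proof}[Proof of Proposition \ref{prop:coal}]
We first note that
$$
c:=\inf_{y\ge1}\PP_y(Y_1\le y-1)>0 .
$$
Each of these probabilities is positive by Proposition \ref{prop:step}(iii). Choose $a\ge1$ with $\PP(\xi_0=a)>0$. For $y\ge2a$ the probability is at least $\PP(\xi_0=a,\,\xi_y=-a)$, which tends to $\PP(\xi_0=a)^2$ by (i) and (ii).

Let $y\ge1$. The variable $\Delta=\xi_y-\xi_0$ has mean zero, and $\PP(|\Delta|>u)\le2\PP(|\xi_0|>u/2)\le Cu^{-3}$. Therefore
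$$
\E_yY_1-y=2\,\E(y+\Delta)^-=2\int_y^\infty\PP(\Delta<-u)\,du\le Cy^{-2}.
$$
In the identity
$$
\sqrt{Y_1}-\sqrt y=\frac{Y_1-y}{2\sqrt y}-\frac{(\sqrt{Y_1}-\sqrt y)^2}{2\sqrt y},
$$
the last fraction is at least $\frac18y^{-3/2}$ when $Y_1\le y-1$. It follows that
$$
\E_yV(Y_1)-V(y)\le Cy^{-2}-\tfrac c8\,y^{-3/2}-K\,\PP_y(Y_1=0).
$$
The first two terms have a negative sum for all but finitely many $y$. For the remaining $y$ we have $\PP_y(Y_1=0)>0$, so the right side is negative once $K$ is large. Thus $V(Y_n)$ is a supermartingale. Since $y\le V(y)\le Cy$, the maximal inequality for nonnegative supermartingales gives the first bound in \eqref{eq:coal}.

For the second, let $\lambda>0$ and $y\ge1$. Apply $e^v\ge1+v+\frac12(v^+)^2$ to $v=\lambda(V(y)-V(Y_1))$. This variable has nonnegative mean and is at least $\lambda$ with probability at least $c$, so
$$
\E_ye^{-\lambda V(Y_1)}\ge\big(1+\tfrac12c\lambda^2\big)e^{-\lambda V(y)} .
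$$
Put $b_k=\E_y[1-e^{-\lambda V(Y_k)}]\ge0$. By the Markov property $b_k$ is nonincreasing, and for $k\le n$
$$
b_k-b_{k+1}\ge\tfrac12c\lambda^2\,\E_y\big[e^{-\lambda V(Y_k)};Y_k>0\big]
=\tfrac12c\lambda^2\big(\PP_y(Y_k>0)-b_k\big)\ge\tfrac12c\lambda^2\big(\PP_y(Y_n>0)-b_0\big).
$$
Take $\lambda=(n+1)^{-1/2}$ and sum over $k=0,\dots,n$. This gives $\PP_y(Y_n>0)\le(1+2/c)\,b_0$, and $b_0\le\lambda V(y)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dens}]
By translation invariance we may take $y=m=0$. The set $\{x:X^{x,0}_n=0\}$ has expected size $\sum_x\PP(X^{0,0}_n=-x)=1$. So a.s.\ it is empty or has a largest element, and
$$
\PP(0\in\Xi(0,n))\le\sum_x\PP\big(X^{x,0}_n=0\ne X^{x+1,0}_n\big)
=\sum_x\PP\big(X^{0,0}_n=-x\ne X^{1,0}_n\big)=\PP_1(Y_n>0).
$$
Now use \eqref{eq:coal}.
\end{proof}

\subsection{Verification of condition I}
\label{sub:I}

Let $z_i=(x_i,t_i)$ with $t_1\le\dots\le t_m$. Let $X^i$ be the walk that defines $\pi^\delta_{z_i}$, kept constant before its starting time $n_i=\lfloor t_i/\delta^2\rfloor$, and put $B^\delta_i(t)=\delta\sigma^{-1}X^i_{t/\delta^2}$. The function $\gamma(y)=\sigma^{-2}\E[\xi_0\xi_y]$ satisfies $|\gamma|\le\gamma(0)=1$. It tends to $0$ as $|y|\to\infty$, by Proposition \ref{prop:step}(ii). For $i\le j$ put
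$$
Q^\delta_{ij}(t)=\int_{\delta^2n_j}^{t\vee\delta^2n_j}\gamma\big(X^i_{\lfloor s/\delta^2\rfloor}-X^j_{\lfloor s/\delta^2\rfloor}\big)\,ds .
$$
Along the times $t=\delta^2n$, the processes $B^\delta_i$ and $B^\delta_iB^\delta_j-Q^\delta_{ij}$ are $\mathcal F_n$-martingales. From time $n_j$ on, $\delta\sigma^{-1}V(|X^i_n-X^j_n|)$ is a supermartingale. It differs from $|B^\delta_i-B^\delta_j|$ by at most $C\sqrt\delta\,(1+|B^\delta_i-B^\delta_j|)$.

Each $B^\delta_i$ converges to a Brownian motion by Donsker's theorem, and each $Q^\delta_{ij}$ is $1$-Lipschitz. So the whole family is tight for locally uniform convergence. Let $(B_i,Q_{ij})$ be a subsequential limit. We must show that $B_1,\dots,B_m$ are coalescing Brownian motions.

If $t_\delta\to t$, the variables $B^\delta_i(t_\delta)^2$ converge in law and their means converge to the mean of the limit, so they are uniformly integrable. Testing increments against bounded nonnegative continuous functions of the past, we can thus pass the three properties above to the limit. In the filtration generated by all the $B_i$ and $Q_{ij}$, the $B_i$ are continuous martingales with $\langle B_i,B_j\rangle=Q_{ij}$, and $|B_i-B_j|$ is a supermartingale on $[t_j,\infty)$. Clearly $Q_{jj}(t)=(t-t_j)^+$.

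For $i<j$ let $\tau_{ij}=\inf\{t\ge t_j:B_i(t)=B_j(t)\}$. Then
\begin{equation}
\label{eq:two}
B_i=B_j\ \text{ after }\tau_{ij},\qquad Q_{ij}=0\ \text{ up to }\tau_{ij}.
\end{equation}
The first claim holds because a nonnegative supermartingale stays at $0$ once it gets there. For the second, make the convergence almost sure by Skorokhod's representation theorem. If $t_j\le t<\tau_{ij}$, then $|X^i-X^j|\to\infty$ uniformly over the times that enter $Q^\delta_{ij}(t)$, and so $Q^\delta_{ij}(t)\to0$.

Let $\tau_1=\infty$ and $\tau_j=\min_{i<j}\tau_{ij}$. Take Brownian motions $W_j$ started at the times $t_j$, independent of each other and of the limit, and set
$$
\tilde B_j(t)=B_j(t\wedge\tau_j)+W_j(t)-W_j(t\wedge\tau_j).
$$
These continuous martingales have $\langle\tilde B_j\rangle_t=(t-t_j)^+$, and $\langle\tilde B_i,\tilde B_j\rangle_t=Q_{ij}(t\wedge\tau_i\wedge\tau_j)=0$ for $i<j$. By L\'evy's characterization they are independent Brownian motions started from $z_1,\dots,z_m$. The path $B_j$ follows $\tilde B_j$ until it meets one of $B_1,\dots,B_{j-1}$, and by \eqref{eq:two} it then follows that path. This proves (I).

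\subsection{Verification of condition F}
\label{sub:F}

\begin{proof}[Proof of Lemma \ref{lem:mod}]
The idea is to cut each path at times when its age is about $1,2,4,\dots$. The older pieces last longer, but by Lemma \ref{lem:dens} there are fewer of them.

Let $\delta^2\le h$, and put $\varphi(x)=\tanh(\delta x/\sigma)$. Let $J$ be the least integer with $2^J\ge1+h/\delta^2$, so that $2^J\le4h/\delta^2$. For $0\le j<J$ let $\Lambda_j$ be the supremum of $|\varphi(X^{y,u}_s)-\varphi(y)|$ over
$$
u\in2^j\Z,\quad|u|\le5T/\delta^2,\qquad y\in\Xi(u-2^j+1,u),\qquad u\le s\le u+3\cdot2^j .
$$
Consider a walk started at a time $n$ with $|n|\le T/\delta^2$. Let $n_j$ be the least multiple of $2^j$ with $n_j\ge n+2^j-1$. Then $n_0=n$, $n_j<n_{j+1}\le n_j+3\cdot2^j$ and $n_J\ge n+h/\delta^2$. For $j<J$ we have $|n_j|\le5T/\delta^2$, and at time $n_j$ the walk is in $\Xi(n_j-2^j+1,n_j)$. Hence
$$
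\Lambda(T,h)\le\sum_{j<J}\Lambda_j .
$$

Bound $\Lambda_j^4$ by the sum over $u$ and $y$. There are at most $CT\delta^{-2}2^{-j}$ values of $u$. The condition on $y$ has probability at most $C2^{-j/2}$ and is independent of $X^{y,u}$. The maximal displacement of $X^{y,u}$ in $3\cdot2^j$ steps has the law of $M_j=\max_{i\le3\cdot2^j}|X^{0,0}_i|$, whatever $y$ and $u$ are. Since $\varphi$ is increasing, we get
\begin{equation}
\label{eq:level}
\E\Lambda_j^4\le CT\delta^{-2}2^{-3j/2}\,\E\Phi(M_j),\qquad
\Phi(M):=\sum_{y\in\Z}\big(\varphi(y+M)-\varphi(y-M)\big)^4 .
\end{equation}
The differences in $\Phi(M)$ add up to $4M$ by telescoping, and each is at most $\min(2\delta M/\sigma,2)$. So
\begin{equation}
\label{eq:Phi}
\Phi(M)\le C\min(\delta^3M^4,M).
\end{equation}
A sum of $n$ independent copies of $\xi_0$ has fourth moment at most $Cn^2$, so Doob's inequality gives $\E M_j^4\le C4^j$. Therefore $\E\Lambda_j^4\le CT\delta\,2^{j/2}$, and
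\[
\E\Lambda(T,h)\le C\sum_{j<J}\big(T\delta\,2^{j/2}\big)^{1/4}\le C\big(T\delta\,2^{J/2}\big)^{1/4}\le C\,T^{1/4}h^{1/8}.\qedhere
\]
\end{proof}

We now prove (F). Fix $\eps\in(0,1)$ and $T\ge2/\eps$. Lattice paths are dense in $\X_\delta$, so it is enough to approximate them. We do this in three steps, each of which moves a path by at most $\eps$. A \emph{tail} of a lattice path is its restriction to the times after some point of $\delta^2\Z$. It is again a lattice path.

\smallskip
\noindent\textbf{Step 1.} A lattice path that starts before $-T$ is within $2/T\le\eps$ of a tail of it that starts in $[-T,-T+1]$. One that starts after $T$ is within $2/T$ of any lattice path that starts in $[T-1,T]$. So we may assume that $|s_\pi|\le T$.

\smallskip
\noindent\textbf{Step 2.} By Lemma \ref{lem:mod}, we can fix a rational $h\in(0,\eps/4]$ such that $\PP(\Lambda(T,2h)>\eps/4)\le\eps$ for all small $\delta$. Put $m_l=\lfloor lh/\delta^2\rfloor$ and $\Xi_l=\Xi(m_{l-1},m_l)$. Given a lattice path with $|s_\pi|\le T$, take $l=\lceil s_\pi/h\rceil+1$. Then $|l|h\le T+1$ and
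$$
s_\pi\le\delta^2m_{l-1}\le\delta^2m_l\le s_\pi+2h .
$$
So the tail of $\pi$ from time $\delta^2m_l$ is $\pi[y,m_l]$ for some $y\in\Xi_l$. Its distance from $\pi$ is at most $2h+2\Lambda(T,2h)$. Outside an event of probability $\eps$, this is at most $\eps$ for all such $\pi$ at once.

\smallskip
\noindent\textbf{Step 3.} For a large integer $k$ let
$$
D=\{(i/k^2,\,lh):\ i,l\in\Z,\ |i|\le k^3,\ |l|h\le T+1\}.
$$
From here on $C$ may depend on $\eps$, $T$ and $h$, but not on $k$ or $\delta$, and $\delta$ is small given $k$. Fix $l$ with $|l|h\le T+1$. For $y\in\Z$ let $y'$ be a nearest point to $y$ among the grid points $\lfloor\sigma i/(k^2\delta)\rfloor$, $|i|\le k^3$, so that $\pi[y',m_l]\in\X_\delta(D)$. We claim that
\begin{equation}
\label{eq:claim}
\PP\big(d(\pi[y,m_l],\pi[y',m_l])>\eps\text{ for some }y\in\Xi_l\big)\le C/k .
\end{equation}
Recall that $\{y\in\Xi_l\}$ is independent of the walks started at time $m_l$. By Lemma \ref{lem:dens} it has probability at most $C\delta$.

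Suppose first that $|y|\le\sigma k/\delta$. Then $|y-y'|\le C/(k^2\delta)$. The distance between the two paths is at most $\delta\sigma^{-1}\sup_nY_n$, where $Y_0=|y-y'|$. By \eqref{eq:coal} it exceeds $\eps$ with probability at most $C/k^2$. These $y$ therefore contribute at most $C(k/\delta)\cdot\delta\cdot k^{-2}=C/k$.

If $|y|>\sigma k/\delta$, then $y'$ is the extreme grid point on the side of $y$. Call $x\ne0$ \emph{mobile} if the walk from $(x,m_l)$ gets farther than $|x|/2$ from $x$ by time $T/\delta^2$. By Kolmogorov's inequality this has probability at most $C/(\delta x)^2$. So the probability that an extreme grid point, or some $y\in\Xi_l$ with $|y|>\sigma k/\delta$, is mobile is at most
$$
\frac C{k^2}+C\delta\sum_{|y|>\sigma k/\delta}\frac1{(\delta y)^2}\le\frac Ck .
$$
If neither $y$ nor $y'$ is mobile, both paths stay on the same side of $[-k/3,k/3]$ up to time $T$. Their distance is then at most $\max\{1-\tanh(k/3),\,2/T\}$, which is at most $\eps$ for large $k$. This proves \eqref{eq:claim}.

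\smallskip
Summing \eqref{eq:claim} over the at most $C$ values of $l$ and combining the three steps, we obtain
$$
\limsup_{\delta\to0}\PP\big(d_\HH(\X_\delta,\X_\delta(D))>3\eps\big)\le\eps+C/k .
$$
Taking $k$ large gives (F). The proof of Theorem \ref{thm} is complete. \qed

\subsection{The exact condition on $q$}
\label{sub:sharp}

A truncation in Lemma \ref{lem:mod} gives the best possible hypothesis. For independent walks, the critical exponent three was identified in \cite{bmsv}.

\begin{proposition}
Assume only that $\sigma<\infty$, and let $\zeta$ have law $q$. Then $\X_\delta$ converges in distribution to $\W$ if and only if $k^3\,\PP(\zeta>k)\to0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Assume the condition. If $|\xi_0|>u$ for an integer $u$, then $[-u,u]\times\{1\}$ has fewer than $\zeta(0,0)$ open sites. Hence
$$
\PP(|\xi_0|>u)\le\PP(\zeta>pu)+\PP\big(\mathrm{Bin}(2u+1,p)<pu\big)=o(u^{-3}).
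$$
This tail bound suffices everywhere above, except in the estimate of $\E\Phi(M_j)$. There write $M_j\le M'+M''$. Here $M'$ is the maximal displacement when the steps of size greater than $1/\delta$ are deleted, and $M''$ is the total size of the deleted steps. By \eqref{eq:Phi}, $\Phi(M_j)\le C(\delta^3M'^4+M'')$. The truncated steps are symmetric with fourth moment $o(1/\delta)$, and $\E[|\xi_0|;|\xi_0|>1/\delta]=o(\delta^2)$. So $\E\Phi(M_j)\le C\delta^34^j+\eta_\delta\delta^22^j$, where $\eta_\delta\to0$ does not depend on $j$. Now \eqref{eq:level} gives
$$
\E\Lambda_j^4\le CT\big(\delta\,2^{j/2}+\eta_\delta\,2^{-j/2}\big).
$$
Summing fourth roots over $j<J$ proves Lemma \ref{lem:mod}, and convergence follows as before.

Conversely, suppose that $k^3\PP(\zeta>k)\ge a>0$ for infinitely many $k$, and take $\delta=1/k$ for these $k$. With probability at least $1-e^{-a}$, some site of $[0,k]\times[0,k^2]$ has $\zeta>k$, and hence a jump of size at least $k/2$. Then a path of $\X_\delta$ starts in $[0,1/\sigma]\times[0,1]$ and moves by at least $1/(2\sigma)$ in time $\delta^2$. The union of a compact subset of $\HH$ is compact in $\Pi$, hence equicontinuous. So this sequence $\X_\delta$ is not tight and cannot converge.
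\end{proof}

\end{document}
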